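\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{An elementary construction of volume-preserving flat flows with contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jang's theorem on the existence of flat flows for a droplet that moves by mean curvature in a half space with fixed volume and prescribed contact angle. The main point is to keep the approximate solutions in a bounded region. We obtain this from one competitor: the droplet is cut by a tilted plane and then stretched vertically to its former volume. The proof uses no Euler--Lagrange equation, regularity theory or blowup, and the adhesion coefficient need only be measurable. We also show that the H\"older estimate at the initial time requires a mild condition on the datum, which is missing from the original statement.
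\end{abstract}

\noindent\textbf{MSC codes.} 53E10, 49Q20, 35D30.

\section{Introduction}\label{sec:intro}

Let $d\ge1$, $n:=d+1$ and $\Omega:=\R^d\times(0,\infty)$. Fix $\kappa\in(0,\frac12]$ and a measurable function $\beta$ on $\partial\Omega$ with $|\beta|\le1-2\kappa$. We are concerned with sets $E_t\subset\Omega$ that move according to
\begin{equation}\label{eq:flow}
\begin{cases}
v=-H_{E_t}+\lambda(t)&\text{on }\partial E_t\cap\Omega,\\
-\nu_{E_t}\cdot e_n=\beta&\text{on }\overline{\partial E_t\cap\Omega}\cap\partial\Omega.
\end{cases}
\end{equation}
In this system $v$, $H_{E_t}$ and $\nu_{E_t}$ are the normal velocity, the mean curvature and the outer normal, and the multiplier $\lambda(t)$ keeps $|E_t|$ equal to a given $m_0>0$. One thinks of $E_t$ as a liquid drop on a plate with relative adhesion coefficient $\beta$. Formally, \eqref{eq:flow} is the gradient flow of the capillary energy at fixed volume; see \cite{F86} for the physical background.

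\medskip
Drops can merge or pinch off, so a global theory needs weak solutions. Flat flows, introduced in \cite{ATW93,LS95}, are the limits of an implicit time discretization. The volume constraint was brought into this scheme by a penalization in \cite{MSS16}, and exactly in \cite{MPS20,Ju23}; anisotropic versions appear in \cite{KK24,K26}. Contact angles without the constraint are treated in \cite{BK18,Kh25,EJ26}. For \eqref{eq:flow}, which has both features, the existence of flat flows is the main theorem of Jang \cite[Theorem 1]{J25}. We know of no other proof of it.

\medskip
The difficulty is that mass might escape to infinity as the time step $h$ tends to zero, and no comparison principle is available to prevent this. In the whole space, \cite{MSS16} touches each discrete set from outside by a ball. The contact point is regular, so the Euler--Lagrange equation bounds the growth of the radius by the multiplier. The multiplier is in turn controlled by an $L^2$-estimate of the discrete velocity. The work \cite{J25} follows this route with spherical caps. It must then exclude a contact on $\partial\Omega$, possibly at a singular point, and it does so by two successive blowups based on the boundary regularity theory of \cite{DePM15}.

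We do not examine contact points at all. Instead, we remove a small tip of the discrete set with a plane whose normal $\nu$ satisfies $\nu\cdot e_n\ge\|\beta\|_\infty$. This does not increase the capillary energy. It lowers the dissipation in proportion to the distance by which the tip has advanced. We then restore the volume by the map $(x',x_n)\mapsto(x',(1+\ep)x_n)$, which leaves the wetted region unchanged. By the triangle inequality, the cost of this map is controlled by the energy and by the volume swept out during the time step. The sum of the swept volumes is exactly what one estimates to prove H\"older continuity in time, so no further estimate is needed.

In this way the Euler--Lagrange equation, the two $L^2$-estimates, the interior and boundary regularity theories and the blowups all drop out of the existence proof. So does the Lipschitz condition on $\beta$ assumed in \cite{J25}.

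\medskip
Several ingredients are borrowed. Section \ref{sec:approx} is a condensed form of the argument of \cite{LS95}, as adapted in \cite{MSS16,BK18,Kh25,J25}, and we claim no novelty for its statements. The plan of proving a recursion for an enclosing radius comes from \cite{MSS16}. Barriers that meet the plate at a sharper angle than the drop are used in \cite{J25}, and energy comparisons with Winterbottom shapes in \cite{Kh25}. That cutting by a plane decreases perimeter is classical, and volume-restoring deformations go back to Almgren (see \cite[Lemma 17.21]{M12}). Volume-preserving competitors are used for related schemes in \cite{MPS20,Ju23,K26}, in the last case together with calibrated barriers. Our contribution is the one-step estimate of Proposition \ref{prop:step}, and the observation that it closes the argument.

\medskip
Section \ref{sec:prelim} fixes the notation and states the results. Section \ref{sec:approx} proves the basic estimates and deduces Theorem \ref{thm:main} from the uniform bound of Proposition \ref{prop:bounded}, which is proved in Section \ref{sec:bounded}. Section \ref{sec:complements} is not needed for Theorem \ref{thm:main}. It contains the example concerning the initial time and a short proof of the $L^2$-estimate of the multipliers.

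\section{Preliminaries and main results}\label{sec:prelim}

We write $x=(x',x_n)\in\R^d\times\R$ and $\omega_n:=|B_1|$. The class $BV(\Omega,\{0,1\})$ consists of the subsets of $\Omega$ with finite volume and finite perimeter. For such a set, $\partial^*E$ is the reduced boundary and $\Tr(E)$ is the trace on $\partial\Omega$, so that $P(E)=P(E,\Omega)+\cH^d(\Tr(E))$.

As in \cite{J25}, each set is identified with its points of density one. Its topological boundary $\partial E$ in $\R^n$ then consists of the points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. For a bounded nonempty set $F$, put
\[
\sd_F:=\operatorname{dist}(\cdot,F)-\operatorname{dist}(\cdot,\R^n\setminus F),\qquad \dd_F:=|\sd_F|=\operatorname{dist}(\cdot,\partial F).
\]
Both functions are $1$-Lipschitz. The capillary energy, the dissipation and the functional of the scheme are
\begin{gather*}
C_\beta(E):=P(E,\Omega)+\int_{\Tr(E)}\beta\,d\cH^d,\qquad
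D(E,F):=\int_{E\Delta F}\dd_F\,dx=\int_E\sd_F\,dx-\int_F\sd_F\,dx,\\
\cF^h(E,F):=C_\beta(E)+\frac1hD(E,F)+\frac1{\sqrt h}\bigl||E|-m_0\bigr|.
\end{gather*}

\begin{defn}
Given $h\in(0,1)$ and a bounded $E_0\in BV(\Omega,\{0,1\})$ with $|E_0|=m_0$, put $F_0:=E_0$, and for $k\ge1$ let $F_k$ be any minimizer of $\cF^h(\cdot,F_{k-1})$ in $BV(\Omega,\{0,1\})$. The family $E^h_t:=F_{\lfloor t/h\rfloor}$, $t\ge0$, is an approximate flat flow starting from $E_0$. An $L^1$-limit of such families along a sequence $h\to0$ is a flat flow.
\end{defn}

\begin{theorem}[Existence of flat flows]\label{thm:main}
Let $E_0\in BV(\Omega,\{0,1\})$ be bounded with $|E_0|=m_0$. For each $h\in(0,1)$, choose any approximate flat flow $\{E^h_t\}_{t\ge0}$ starting from $E_0$. Then there are a sequence $h\to0$ and sets $E_t\in BV(\Omega,\{0,1\})$ such that
\[
|E^h_t\Delta E_t|\to0\quad\text{and}\quad|E_t|=m_0\qquad\text{for every }t\ge0.
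\]
With a constant $\theta=\theta(d,\kappa)$, they satisfy
\begin{equation}\label{eq:holder}
|E_t\Delta E_s|\le\theta P(E_0)|t-s|^{1/2}
\end{equation}
for all $t,s>0$. The estimate \eqref{eq:holder} holds for all $t,s\ge0$ provided that
\begin{equation}\label{eq:datum}
|\partial E_0\cap E_0|=0\qquad\text{or}\qquad|\partial E_0\setminus E_0|=0.
\end{equation}
\end{theorem}

Condition \eqref{eq:datum} holds whenever $E_0$ agrees almost everywhere with an open set or with a closed set. In \cite[Theorem 1]{J25}, the estimate \eqref{eq:holder} is asserted at $s=0$ with no such condition. This is the only part of that statement which Theorem \ref{thm:main} does not contain, and it is false in general.

\begin{theorem}[A jump at the initial time]\label{thm:jump}
Let $\beta=0$. For every $d\ge1$ and $m_0>0$ there is a bounded $E_0\in BV(\Omega,\{0,1\})$ of volume $m_0$ such that every flat flow starting from $E_0$ satisfies $\liminf_{t\downarrow0}|E_t\Delta E_0|>0$.
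\end{theorem}

The source of the discrepancy is that \cite[Proposition 4]{J25} needs density estimates for the reference set, and these are not available for $E_0$. For the flow without volume constraint, \cite[Theorem 1.3]{Kh25} includes the initial time under the stronger condition $|\partial E_0|=0$.

\medskip
The proof of Theorem \ref{thm:main} relies only on textbook facts about sets of finite perimeter \cite{M12}. Sets in a fixed ball with bounded perimeters are precompact in $L^1$, and the perimeter is lower semicontinuous. If $U$ has finite volume and perimeter, then
\begin{equation}\label{eq:facts}
P(U)\ge n\omega_n^{1/n}|U|^{d/n},\qquad |(U+z)\Delta U|\le|z|P(U),\qquad\int_{\partial^*U}\nu_U\,d\cH^d=0.
\end{equation}
Finally, let $V$ be a ball $B_\tau(x)$ or a half space $\{x\cdot\nu>\tau\}$, and let $S$ have locally finite perimeter. For a.e.\ $\tau$, and up to $\cH^d$-null sets, $\partial^*(S\cap V)$ consists of $\partial^*S\cap V$, with normal $\nu_S$, and of $S\cap\partial V$, with normal $\nu_V$. The same holds with $\R^n\setminus\overline V$ in place of $V$. Hence, if $(S,\sigma)$ is either $(E,+1)$ or $(\Omega\setminus E,-1)$ and $U:=S\cap V$ is bounded, then for a.e.\ $\tau$,
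\begin{equation}\label{eq:cut}
\begin{aligned}
C_\beta(E)-C_\beta(E\Delta U)&=P(E,\Omega\cap V)-\cH^d(S\cap\partial V)+\sigma\int_{\Tr(U)}\beta\,d\cH^d\\
&=C_{\sigma\beta}(U)-2\cH^d(S\cap\partial V).
\end{aligned}
\end{equation}

\section{Properties of approximate flat flows}\label{sec:approx}

From now on we write
\[
P_0:=P(E_0),\qquad D_k:=D(F_k,F_{k-1}),\qquad\delta_k:=|F_k\Delta F_{k-1}|,
\]
and we consider only $h<h_0:=\min\{1,m_0^2/(4P_0^2)\}$.

\subsection{Energy bounds at discrete time steps}

For $U\in BV(\Omega,\{0,1\})$, the vertical component of the last identity in \eqref{eq:facts} gives $\cH^d(\Tr(U))\le P(U,\Omega)$. Therefore
\begin{equation}\label{eq:coercive}
C_{\pm\beta}(U)\ge\kappa P(U)+(1-\kappa)\bigl(P(U,\Omega)-\cH^d(\Tr(U))\bigr)\ge\kappa P(U).
\end{equation}
Adding the inequalities $\cF^h(F_j,F_{j-1})\le\cF^h(F_{j-1},F_{j-1})$ for $j=1,\dots,k$, we get
\begin{equation}\label{eq:energy}
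\kappa P(F_k)+\frac1h\sum_{j=1}^kD_j+\frac1{\sqrt h}\bigl||F_k|-m_0\bigr|\le C_\beta(E_0)\le P_0.
\end{equation}
In particular, $\frac12m_0\le|F_k|\le\frac32m_0$.

\begin{remark}
Theorem \ref{thm:main} takes the minimizers as given. They exist by the direct method: a minimizing sequence has bounded perimeters by \eqref{eq:coercive}, it loses no mass at infinity because $\dd_F(x)\to\infty$ as $|x|\to\infty$, and $C_\beta$ is $L^1$-lower semicontinuous whenever $\|\beta\|_\infty\le1$ \cite[Lemma 3.5]{BK18}.
\end{remark}

\subsection{Density estimates and the swept volume}

Set $L:=2+8n/\kappa$ and $c:=n\kappa/(2L+4)\in(0,1)$.

\begin{proposition}\label{prop:density}
Let $F$ be bounded and nonempty, and let $E$ minimize $\cF^h(\cdot,F)$. Then:
\begin{itemize}
\item[(i)] $\sd_F\le L\sqrt h$ on $E$, and $\dd_F\le L\sqrt h$ on $\partial E\cap\Omega$. In particular, $E$ is bounded.
\item[(ii)] For $x\in\partial E$ and $0<r\le c\sqrt h$, both $B_r(x)\cap E$ and $B_r(x)\setminus E$ have volume at least $\omega_n(\kappa r/4)^n$.
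\end{itemize}
\end{proposition}

\begin{proof}
Let $(S,\sigma)$ be $(E,+1)$ or $(\Omega\setminus E,-1)$. Let $x$ be a point such that $U_r:=S\cap B_r(x)$ has positive volume for all $r>0$, and write $|U_r|=\omega_n\rho(r)^n$. The function $\rho$ is locally Lipschitz on $(0,\infty)$, and $0<\rho(r)\le r$. Put $a:=\sigma\sd_F(x)-2\sqrt h$.

For $r<\sqrt h$, replace $E$ by $E\Delta U_r$. The dissipation decreases by $\sigma\int_{U_r}\sd_F\,dx\ge(a+\sqrt h)|U_r|$, and the penalty increases by at most $|U_r|/\sqrt h$. Minimality, \eqref{eq:cut} and \eqref{eq:coercive} thus give
\[
\kappa P(U_r)+\frac ah|U_r|\le2\cH^d(S\cap\partial B_r(x))=2\frac{d}{dr}|U_r|\qquad\text{for a.e. }r<\sqrt h.
\]
By the isoperimetric inequality $P(U_r)\ge n\omega_n\rho^d$, this implies
\begin{equation}\label{eq:ode}
2\rho'\ge\kappa+\frac{a\rho}{nh}\qquad\text{a.e. in }(0,\sqrt h).
\end{equation}

(i) If $a\ge0$, then \eqref{eq:ode} gives $\rho(r)\ge\kappa r/2$. We insert this in \eqref{eq:ode} and integrate, obtaining $2\sqrt h\ge2\rho(\sqrt h)\ge a\kappa/(4n)$. So $\sigma\sd_F(x)\le L\sqrt h$, whatever the sign of $a$. This applies with $\sigma=+1$ when $x\in E$, and with both signs when $x\in\partial E\cap\Omega$.

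(ii) If $x\in\partial E\cap\Omega$, then $a\ge-(L+2)\sqrt h$ for both signs, by (i). Since $\rho(r)\le r$, \eqref{eq:ode} yields $2\rho'\ge\kappa/2$ a.e.\ in $(0,c\sqrt h)$, and hence $\rho(r)\ge\kappa r/4$. If $x\in\partial E\cap\partial\Omega$, then $\sd_F(x)\ge0$, so the same reasoning applies to $S=E$, while $B_r(x)\setminus E$ contains a half ball.
\end{proof}

By induction, every $F_k$ is bounded, and Proposition \ref{prop:density} applies at each step.

\begin{proposition}\label{prop:swept}
There is $\theta=\theta(d,\kappa)$ such that $\sum_{k\ge2}\delta_k^2\le\theta^2P_0^2h$. Consequently,
\begin{equation}\label{eq:swept}
|F_j\Delta F_i|\le\sum_{k=i+1}^j\delta_k\le\theta P_0\sqrt{(j-i)h}\qquad\text{for }1\le i\le j.
\end{equation}
\end{proposition}

\begin{proof}
Let $k\ge2$, so that $F:=F_{k-1}$ is itself a minimizer, and let $0<l\le c\sqrt h$. If $\dd_F(y)<l$, then $B_{2l}(y)$ contains a ball of radius $l$ centered on $\partial F$. By Proposition \ref{prop:density}(ii),
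\[
\int_{B_{2l}}|\chi_F(y+z)-\chi_F(y)|\,dz\ge\omega_n(\kappa l/4)^n.
\]
By \eqref{eq:facts}, the integral of the left side over $y\in\R^n$ is at most $\omega_n(2l)^{n+1}P(F)$. As $P(F)\le P_0/\kappa$, it follows that $|\{\dd_F<l\}|\le MP_0l$ with $M:=2\kappa^{-1}(8/\kappa)^n$. Chebyshev's inequality now gives
\[
\delta_k\le MP_0l+D_k/l.
\]
Since $D_k\le hP_0$, we may take $l=c\sqrt{D_k/P_0}$, or let $l\to0$ if $D_k=0$. Thus $\delta_k^2\le\theta^2P_0D_k$ with $\theta:=Mc+1/c$. The first claim follows from \eqref{eq:energy}, and the second from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We need one more estimate, whose proof occupies Section \ref{sec:bounded}.

\begin{proposition}\label{prop:bounded}
Suppose that $E_0\subset B_{R_0}$. For every $T>0$ there is $R_T=R_T(d,\kappa,m_0,P_0,R_0,T)$ such that $E^h_t\subset B_{R_T}$ for all $t\in[0,T]$ and $h<h_0$.
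\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:energy} and Proposition \ref{prop:bounded}, the family $\{E^h_t\}_{h<h_0}$ is precompact in $L^1(\R^n)$ for each $t$. Choose a sequence $h\to0$ along which $E^h_t$ converges for every rational $t>0$. By \eqref{eq:swept},
\[
|E^h_t\Delta E^h_s|\le\theta P_0\sqrt{|t-s|+h}\qquad\text{for }t,s\ge h.
\]
Hence $E^h_t$ is a Cauchy sequence for every real $t>0$, and the limits $E_t$ satisfy \eqref{eq:holder} for $t,s>0$. By \eqref{eq:energy}, they have finite perimeter and volume $m_0$. At $t=0$ we have $E^h_0=E_0$.

Now assume \eqref{eq:datum}. Since $|E^h_t\Delta E_0|\le\delta_1+\theta P_0\sqrt t$, it suffices to show that $\delta_1\to0$. As $E_0$ is bounded and $D_1\le hP_0$,
\[
|(F_1\Delta E_0)\setminus\partial E_0|\le|\{0<\dd_{E_0}<\sqrt h\}|+D_1/\sqrt h\longrightarrow0.
\]
By \eqref{eq:datum}, one of $|E_0\setminus F_1|$ and $|F_1\setminus E_0|$ therefore tends to zero. Their difference $m_0-|F_1|$ also tends to zero, so both do.
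\end{proof}

\section{Proof of Proposition \ref{prop:bounded}}\label{sec:bounded}

We measure the size of a bounded nonempty set $E\subset\Omega$ by
\[
w(E):=\sup\{x\cdot\nu:\ x\in E,\ \nu\in N\},\qquad N:=\{\nu\in\R^n:\ |\nu|=1,\ \nu_n\ge1-\kappa\}.
\]
The set $N$ contains $e_n$, and it contains $(\sqrt\kappa\,u,\sqrt{1-\kappa})$ for every unit vector $u\in\R^d$. Since $\kappa\le1-\kappa$, we obtain
\begin{equation}\label{eq:w}
x_n\le w(E)\quad\text{and}\quad\sqrt\kappa\,|x|\le w(E)\qquad\text{for }x\in E.
\end{equation}
The following estimate is the heart of the paper.

\begin{proposition}\label{prop:step}
Let $F$ be bounded and nonempty, let $E$ be a nonempty minimizer of $\cF^h(\cdot,F)$, and suppose that $x_n\le Z$ on $E\cup F$. Then
\[
|E|\,\bigl(w(E)-w(F)\bigr)\le hP(E,\Omega)+D(E,F)+Z|E\Delta F|.
\]
\end{proposition}

\subsection{Proposition \ref{prop:step} implies Proposition \ref{prop:bounded}}

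Put $Z_k:=w(F_k)+L\ge1$. Proposition \ref{prop:density}(i) gives $w(F_k)\le Z_{k-1}$, so $x_n\le Z_{k-1}$ on $F_k\cup F_{k-1}$ by \eqref{eq:w}. By \eqref{eq:energy}, we have $hP(F_k,\Omega)+D_k\le hP_0/\kappa$ and $|F_k|\ge m_0/2$. Proposition \ref{prop:step} therefore yields
\[
Z_k\le Z_{k-1}\Bigl(1+\frac2{m_0}\Bigl(\frac{hP_0}\kappa+\delta_k\Bigr)\Bigr).
\]
We iterate this, using $1+y\le e^y$, the trivial bound $\delta_1\le\frac52m_0$, and \eqref{eq:swept}. For $kh\le T$ the result is
\[
Z_k\le(R_0+L)\exp\Bigl(5+\frac{2P_0}{m_0}\Bigl(\frac T\kappa+\theta\sqrt T\Bigr)\Bigr).
\]
By \eqref{eq:w}, we may take $R_T$ to be $\kappa^{-1/2}$ times the right side. \qed

\subsection{Proof of Proposition \ref{prop:step}}

Fix $\nu\in N$ and put $p:=\sup_{x\in E}x\cdot\nu$, which is finite because $E$ is bounded. It suffices to prove the estimate with $p$ in place of $w(E)$, and we may assume that $p>w(F)$. For $\tau\in(w(F),p)$ close to $p$, let
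\[
V:=\{x\cdot\nu>\tau\},\qquad U:=E\cap V,\qquad A:=E\setminus V,\qquad\ep:=|U|/|A|.
\]
We have $\ep>0$, since the open set $V$ contains a density point of $E$. Also $|U|\to0$ and $\ep\to0$ as $\tau\uparrow p$. The competitor is
\[
G:=\Phi(A),\qquad\text{where}\quad\Phi(x',x_n):=(x',(1+\ep)x_n).
\]
It lies in $\Omega$, and $|G|=(1+\ep)|A|=|E|$. The penalty terms of $E$ and $G$ are thus equal, and minimality gives
\begin{equation}\label{eq:min}
hC_\beta(E)+D(E,F)\le hC_\beta(G)+D(G,F).
\end{equation}

\medskip\noindent\emph{The cut.} For a.e.\ $\tau$, the last identity in \eqref{eq:facts} gives
\[
0=\int_{\partial^*U}\nu\cdot\nu_U\,d\cH^d\le P(E,\Omega\cap V)-\cH^d(E\cap\partial V)-\nu_n\cH^d(\Tr(U)).
\]
By \eqref{eq:cut}, it follows that $C_\beta(E)-C_\beta(A)\ge\int_{\Tr(U)}(\nu_n+\beta)\,d\cH^d\ge0$. The same is true with $0$ in place of $\beta$. Moreover, $U$ lies at distance at least $\tau-w(F)$ from $F$. Hence
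\begin{equation}\label{eq:aftercut}
C_\beta(A)\le C_\beta(E),\quad P(A,\Omega)\le P(E,\Omega),\quad D(A,F)\le D(E,F)-\ep|A|\bigl(\tau-w(F)\bigr).
\end{equation}

\medskip\noindent\emph{The stretch.} The map $\Phi$ fixes $\partial\Omega$ and multiplies $d$-dimensional areas by at most $1+\ep$. So
\begin{equation}\label{eq:stretchC}
C_\beta(G)\le C_\beta(A)+\ep P(A,\Omega).
\end{equation}
To estimate the dissipation, note that $G\Delta F\subset\Phi(A\Delta F)\cup(\Phi(F)\Delta F)$. If $y\in A\Delta F$, then $\dd_F(\Phi(y))\le\dd_F(y)+\ep Z$. If $x=\Phi(y)\in\Phi(F)\Delta F$, then exactly one of $x$ and $y$ belongs to $F$, and so $\dd_F(x)\le|x-y|=\ep y_n\le\ep Z$. Since $\Phi$ has Jacobian $1+\ep$, we conclude that
\begin{equation}\label{eq:stretchD}
D(G,F)\le(1+\ep)\bigl(D(A,F)+\ep Z|A\Delta F|\bigr)+\ep Z|\Phi(F)\Delta F|.
\end{equation}

\medskip
Insert \eqref{eq:aftercut}--\eqref{eq:stretchD} in \eqref{eq:min} and divide by $\ep$. This gives
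\[
|A|\bigl(\tau-w(F)\bigr)\le hP(E,\Omega)+D(E,F)+(1+\ep)Z|A\Delta F|+Z|\Phi(F)\Delta F|.
\]
As $\tau\uparrow p$, we have $A\to E$ and $\Phi(F)\to F$ in $L^1$, and the estimate follows. \qed

\medskip
The proof of Theorem \ref{thm:main} is now complete.

\section{Proof of Theorem \ref{thm:jump} and an estimate of the multipliers}\label{sec:complements}

\subsection{Proof of Theorem \ref{thm:jump}}

It is enough to find sets $E_0$ and $E_*$ of finite perimeter, compactly contained in $\Omega$, with
\begin{equation}\label{eq:example}
|E_*|=|E_0|,\qquad D(E_*,E_0)=0,\qquad P(E_*)<P(E_0).
\end{equation}
Indeed, after a dilation we may assume that $|E_0|=m_0$. Comparing $F_1$ with $E_*$, and each later $F_k$ with $F_{k-1}$, we get $P(F_k,\Omega)\le P(E_*)$ for all $k\ge1$. Hence $P(E_t,\Omega)\le P(E_*)<P(E_0,\Omega)$ for all $t>0$. By lower semicontinuity, $E_0$ is not an $L^1$-limit of such sets.

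Let $W$ be an open ball compactly contained in $\Omega$. Let $A$ be the union of two open unit balls whose closures are disjoint and lie in $W$. Given a small $\eta>0$, choose countably many open balls in $W\setminus\partial A$ whose centers are dense in $W$ and whose volumes and perimeters add up to at most $\eta$. Call their union $Q$. By continuity, there is a ball $B\subset W$, concentric with $W$, such that $|B\setminus Q|=|A\setminus Q|$. Define, up to null sets,
\[
E_0:=(A\setminus Q)\cup(Q\setminus A),\qquad E_*:=(B\setminus Q)\cup(Q\setminus A).
\]
These sets have the same volume.

Each ball of $Q$ lies in $A$ or in $W\setminus\overline A$. Thus $Q\cap A$ is open, dense in $A$ and disjoint from $E_0$, while $Q\setminus A$ is open, dense in $W\setminus\overline A$ and contained in $E_0$. It follows that $\dd_{E_0}=0$ a.e.\ in $W\setminus Q$. This set contains $E_*\Delta E_0$ up to a null set, so $D(E_*,E_0)=0$.

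Finally, $|B|\le2\omega_n+\eta$, and the subadditivity of the perimeter gives
\[
P(E_0)\ge P(A)-\eta=2n\omega_n-\eta,\qquad P(E_*)\le P(B)+2\eta\le n\omega_n(2+\eta/\omega_n)^{d/n}+2\eta.
\]
Since $2^{d/n}<2$, \eqref{eq:example} holds for small $\eta$. \qed

\subsection{$L^2$-estimate of the multipliers}

Besides boundedness, \cite[Proposition 8]{J25} contains an $L^2$-estimate of the multipliers. It is used there to show, under an energy convergence assumption, that flat flows are distributional solutions. We do not revisit that conditional result, but the estimate follows quickly from what we have proved.

Write $\nu:=\nu_{F_k}$. When the Euler--Lagrange equation of $F_k$ is tested with the field $x_ne_n$, the contact line term vanishes, and the multiplier $\lambda_k$ is given by
\begin{equation}\label{eq:lambda}
\lambda_k|F_k|=\int_{\partial^*F_k\cap\Omega}(1-\nu_n^2)\,d\cH^d+\frac1h\int_{\partial^*F_k\cap\Omega}x_n\sd_{F_{k-1}}\nu_n\,d\cH^d.
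\end{equation}
We use only this formula, which may also be read as the definition of $\lambda_k$.

\begin{corollary}
For $h<h_0$ we have $\sum_{1\le k\le T/h}h\lambda_k^2\le C(d,\kappa,m_0,P_0,R_0,T)$.
\end{corollary}

\begin{proof}
The locally Lipschitz function $f:=x_n\sd_{F_{k-1}}$ vanishes on $\partial\Omega$ and on $\partial F_{k-1}$. By the divergence theorem on $F_k$ and on $F_{k-1}$, the last integral in \eqref{eq:lambda} equals $\int(\chi_{F_k}-\chi_{F_{k-1}})\partial_nf\,dx$. Its absolute value is therefore at most $D_k+R_T\delta_k$, and so
\[
\frac{m_0}2|\lambda_k|\le\frac{P_0}\kappa+\frac{R_T\delta_k}h.
\]
Proposition \ref{prop:swept} now bounds the sum over $k\ge2$. For $k=1$, Proposition \ref{prop:density}(i) and \eqref{eq:lambda} give $\frac{m_0}2|\lambda_1|\le\kappa^{-1}P_0(1+R_TL/\sqrt h)$, so $h\lambda_1^2$ is bounded as well.
\end{proof}

\end{document}
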